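\documentclass[11pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\qq}{{q(\cdot)}}
\newcommand{\pd}{{p'(\cdot)}}
\newcommand{\qd}{{q'(\cdot)}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\osc}{osc}
\allowdisplaybreaks

\title{The Hardy--Littlewood--Sobolev inequality on $L^{p(\cdot)}$\\
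without regularity of the exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We characterize the measurable exponents and the weights for which the Riesz
potential~$I_\alpha$ maps $L^{\pp}$ to $L^{\qq}$, where $1/\qq=1/\pp-\alpha/n$.
If $1/\pp$ oscillates by less than~$\alpha/n$, the Muckenhoupt--Wheeden condition and
the usual endpoint restrictions are necessary and sufficient, both for~$I_\alpha$ and
for the fractional maximal operator~$M_\alpha$. No continuity or decay is required, and
the Hardy--Littlewood maximal operator may be unbounded. For $\alpha\ge n/2$, this
criterion covers every exponent. The threshold is sharp: at oscillation~$\alpha/n$,
even the fractional version of Diening's averaging condition is insufficient, and
$M_\alpha$ can be bounded while~$I_\alpha$ is not. For arbitrary oscillation, we prove
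that~$I_\alpha$ is bounded exactly when a pair of pointwise inequalities has integrable
solutions at every location and scale.

\medskip\noindent
\textbf{MSC~2020:} 42B25, 46E30, 47G40.
\end{abstract}

\section{Introduction}
Let $0<\alpha<n$, put $\beta:=\alpha/n$, and let
\[
I_\alpha f(x):=\int_{\R^n}\frac{f(y)}{|x-y|^{n-\alpha}}\,dy,
\qquad
M_\alpha f(x):=\sup_{Q\ni x}\,|Q|^{\beta-1}\int_Q|f(y)|\,dy
\]
be the Riesz potential and the fractional maximal operator. To a measurable exponent
$\pp:\R^n\to[1,n/\alpha]$ we attach its Sobolev exponent~$\qq$, given by
\begin{equation}\label{eq:sobolev}
\frac1{q(x)}=\frac1{p(x)}-\beta .
\end{equation}
For a weight $0<w<\infty$, we call an operator~$T$ \emph{bounded} if
\begin{equation}\label{eq:HLS}
\|w\,Tf\|_{\qq}\le C\,\|wf\|_{\pp}
\end{equation}
for all $f\ge0$. When $T=I_\alpha$, this is the Hardy--Littlewood--Sobolev inequality.
Our subject is the problem of describing all exponents and weights for which it holds.

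For constant $1<p<n/\alpha$, Muckenhoupt and Wheeden~\cite{MW74} showed that the answer
is the condition $w\in A_{p,q}$. Its variable form, denoted $w\in A_{\pp,\qq}$, reads
\begin{equation}\label{eq:MW}
[w]:=\sup_Q\,|Q|^{\beta-1}\,\|w\one_Q\|_{\qq}\,\|w^{-1}\one_Q\|_{\pd}<\infty .
\end{equation}
Unweighted bounds for log-H\"older exponents are due to Diening~\cite{Di04} and to
Capone, Cruz-Uribe, and Fiorenza~\cite{CCF07}. Weighted bounds for such exponents
appear in~\cite{BDP14,CW17}. Rougher exponents were reached by
extrapolation~\cite{CFMP06} and, recently, by the sparse method of Gon\c{c}alves and
Oikari~\cite{GO26}. Each of these results assumes, directly or through the continuity
of~$\pp$, that the Hardy--Littlewood maximal operator~$M$ is bounded on a variable
Lebesgue space built from~$\pp$. In the other direction, Cruz-Uribe and
Roberts~\cite{CR24} proved that \eqref{eq:MW} and $p_->1$ are necessary when $w\equiv1$.
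Several criteria are now known for~$M$ itself~\cite{Di05,GOR26,Le26}, whereas the
fractional problem is described in~\cite{GO26} as largely open.

We begin with exponents of small oscillation. For $\alpha=0$,
condition~\eqref{eq:MW} is insufficient~\cite{Ko08}, and one supplements it with a
condition at infinity, such as Nekvinda's; see Adamadze, Diening, and
Kopaliani~\cite{ADK26} and Shalukhina~\cite{Sh26}. For $\alpha>0$, it turns out that no
decay is needed. Write
\[
\osc(U):=\esssup_{x\in U}\frac1{p(x)}-\essinf_{x\in U}\frac1{p(x)} .
\]
The following result is proved in Sections~\ref{sec:endpoints}--\ref{sec:main}.

\begin{theorem}[Small oscillation]\label{th:small}
Let $\pp:\R^n\to[1,n/\alpha]$ be measurable, and let~$\qq$ be given
by~\eqref{eq:sobolev}. Assume \emph{one} of the following:
\begin{enumerate}
\item[\textnormal{(i)}] $\alpha\ge n/2$;
\item[\textnormal{(ii)}] every point of $\R^n\cup\{\infty\}$ has a neighborhood~$U$
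with $\osc(U)<\alpha/n$;
\item[\textnormal{(iii)}] $w\equiv1$, and $\osc(\R^n\setminus S)<\alpha/n$ for some
set~$S$ of finite measure.
\end{enumerate}
Then
\begin{align*}
M_\alpha\text{ is bounded}&\iff w\in A_{\pp,\qq}\text{ and }p_->1,\\
I_\alpha\text{ is bounded}&\iff w\in A_{\pp,\qq}\text{ and }1<p_-\le p_+<n/\alpha .
\end{align*}
\end{theorem}

Case~(i) extends the Muckenhoupt--Wheeden theorem to all measurable exponents. It
includes~$I_1$ in the plane, and so gives the weighted Sobolev inequality
$\|wu\|_{\qq}\le C\|w\nabla u\|_{\pp}$ for $u\in C_c^\infty(\R^2)$ whenever
$1<p_-\le p_+<2$ and $w\in A_{\pp,\qq}$. Case~(ii) includes every continuous exponent
with a limit at infinity, whatever its modulus of continuity.
Proposition~\ref{prop:M} shows that the theorem applies to exponents for which~$M$ is
unbounded on both $L^{\pp}$ and~$L^{\qd}$.

Our second result says that neither~$\alpha/n$ nor~$n/2$ can be improved.

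\begin{theorem}[Sharpness]\label{th:sharp}
Let $0<\alpha<n/2$, $\beta<v<1-\beta$, and $w\equiv1$. There are two Lipschitz
exponents such that $1/\pp$ has range $[v,v+\beta]$, condition~\eqref{eq:MW} holds, and:
\begin{enumerate}
\item[\textnormal{(a)}] for the first, $M_\alpha$ and $I_\alpha$ are both unbounded;
\item[\textnormal{(b)}] for the second, $M_\alpha$ is bounded and $I_\alpha$ is
unbounded.
\end{enumerate}
For both exponents, the operators
$f\mapsto\sum_{Q\in\mathcal Q}|Q|^{\beta-1}\one_Q\int_Qf$ are bounded uniformly over
all families~$\mathcal Q$ of disjoint cubes.
\end{theorem}

Thus Diening's averaging criterion~\cite{Di05} fails for fractional operators of
order $\alpha<n/2$. Also, the passage from $M_\alpha$ to~$I_\alpha$ in~\cite{GO26},
made there under the assumption that~$M$ is bounded on~$L^{\qd}$, is false without an
extra hypothesis.

Finally, we remove every restriction on the oscillation. The bounds
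$1<p_-\le p_+<n/\alpha$ are necessary for~$I_\alpha$ by Theorem~\ref{th:endpoints}, so
the next statement completes the characterization of the Hardy--Littlewood--Sobolev
inequality.

\begin{theorem}[Arbitrary oscillation]\label{th:general}
Let $1<p_-\le p_+<n/\alpha$, and let~$\qq$ be given by~\eqref{eq:sobolev}. Then
$I_\alpha$ is bounded \emph{if and only if} there is a constant~$L$ with the following
property. For every cube~$Q$, some function $h\ge|Q|^{-1}\one_Q$ satisfies
$\int h\le L$ and
\[
w\,I_\alpha\big(w^{-1}h^{1/\pp}\big)\le L\,h^{1/\qq},
\qquad
w^{-1}I_\alpha\big(w\,h^{1/\qd}\big)\le L\,h^{1/\pd}
\quad\text{almost everywhere.}
\]
\end{theorem}

Theorem~\ref{th:dyadic} gives a version in which $\pp$ and~$\qq$ are unrelated. We do
not obtain a criterion for~$M_\alpha$ outside cases~(i)--(iii) of
Theorem~\ref{th:small}.

Our proof of the endpoint restrictions adapts an argument of Shalukhina~\cite{Sh26}. In the proof
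of~\cite[Theorem~4.1]{Sh26}, doubling produces reverse doubling along a dyadic cone, so
that the annuli of the cone carry a definite share of the mass. For sufficiency, we prove a similar reverse doubling property
for the two norms in~\eqref{eq:MW} instead of a measure. Slicing by the gap between
generations, much as in~\cite[Theorem~6.1]{Sh26}, we then count the cubes on which a
normalized average is large. The count has a logarithmic loss, which the gap
between $\pp$ and~$\qq$ absorbs. For Theorem~\ref{th:general}, we turn the dynamic
parameter of the Jensen-type inequality~\cite[Lemma~5.1]{Sh26}, which goes back to
Kopaliani~\cite{Ko07} and Lerner~\cite{Le10}, into a stopping time.

Several other ideas are borrowed. For constant $p<q$, Sawyer and Wheeden~\cite{SW92}
showed that a Muckenhoupt-type condition suffices for reverse doubling weights.
Kokilashvili and Meskhi~\cite{KM07} used the gap $p<q_-$ with a constant source
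exponent, and Berezhnoi~\cite{Be99} used disjoint decompositions of lattice norms.
The functions~$h$ in Theorem~\ref{th:general} are a fractional version of the
\emph{compatible densities} of Gon\c{c}alves, Oikari, and Roberts~\cite{GOR26}, and we
construct them by their iteration; see also Gagliardo~\cite{Ga65}. The parallel
stopping cubes follow Hyt\"onen's proof~\cite{Hy14} of Sawyer's theorem~\cite{Sa88}.

Here is the plan. Sections~\ref{sec:var} and~\ref{sec:grids} contain the facts we need
on variable exponents, dyadic grids, and condition~\eqref{eq:MW}.
Section~\ref{sec:endpoints} treats the endpoints. Section~\ref{sec:count} proves the
counting lemma, from which Section~\ref{sec:main} deduces Theorem~\ref{th:small}.
Theorem~\ref{th:general} is proved in Section~\ref{sec:density}, and the examples for
Theorem~\ref{th:sharp} are built in Section~\ref{sec:examples}.

\section{Variable Exponents and Disjoint Decompositions}\label{sec:var}
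An \emph{exponent} is a measurable function $\pp:\R^n\to[1,\infty]$. Its essential
infimum and supremum on a set~$E$ are $p_-(E)$ and~$p_+(E)$, and we omit $E=\R^n$. The
conjugate exponent is~$\pd$. Set
\[
\varrho_{\pp}(f):=\int_{\R^n}|f(x)|^{p(x)}\,dx,
\qquad
\|f\|_{\pp}:=\inf\{\lambda>0:\varrho_{\pp}(f/\lambda)\le1\},
\]
where $t^\infty$ means $0$ if $t\le1$ and $\infty$ if $t>1$. With this convention,
Young's inequality $ab\le a^{s}+b^{s'}$ holds for $a,b\ge0$ and all $s\in[1,\infty]$.

\begin{theorem}[Toolbox]\label{th:toolbox}
Let $\pp$ be an exponent and $1\le s<\infty$.
\begin{enumerate}
\item[\textnormal{(a)}] \emph{(unit ball)} $\|f\|_{\pp}\le1$ if and only if
$\varrho_{\pp}(f)\le1$. Also, $\|f\|_{\pp}\le\max\{1,\varrho_{\pp}(f)\}$.
\item[\textnormal{(b)}] \emph{(duality)} $\int|fg|\le2\|f\|_{\pp}\|g\|_{\pd}$ and
$\|f\|_{\pp}\le2\sup\{\int|fg|:\|g\|_{\pd}\le1\}$.
\item[\textnormal{(c)}] \emph{(embeddings)}
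$L^{p_-}\cap L^{p_+}\hookrightarrow L^{\pp}\hookrightarrow L^{p_-}+L^{p_+}$. If
$|E|<\infty$ and $r(\cdot)\le\pp$ on~$E$, then
$L^{\pp}(E)\hookrightarrow L^{r(\cdot)}(E)$.
\item[\textnormal{(d)}] \emph{(lower estimate)} If $\pp\le s$ on $\{f\ne0\}$ and the
sets $A_i$ are disjoint, then
\[
\sum_i\|f\one_{A_i}\|_{\pp}^s\le\|f\|_{\pp}^s .
\]
\item[\textnormal{(e)}] \emph{(upper estimate)} If $\pp\ge s$ on each of countably many
sets $\{f_i\ne0\}$, then
\[
\Big\|\sup_i|f_i|\Big\|_{\pp}^s\le\sum_i\|f_i\|_{\pp}^s .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Parts (a)--(c) are in \cite[Sections~3.2 and~3.3]{DHHR11}. For~(d), let
$\|f\|_{\pp}=1$. If $0<\lambda<\|f\one_{A_i}\|_{\pp}$, then
$1<\varrho_{\pp}(f\one_{A_i}/\lambda)\le\lambda^{-s}\varrho_{\pp}(f\one_{A_i})$. Hence
$\|f\one_{A_i}\|_{\pp}^s\le\varrho_{\pp}(f\one_{A_i})$, and we sum over~$i$. For~(e),
let the right-hand side equal~$1$. Then $\varrho_{\pp}(f_i)\le\|f_i\|_{\pp}^s$, so
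$\varrho_{\pp}(\sup_i|f_i|)\le\sum_i\varrho_{\pp}(f_i)\le1$.
\end{proof}

\section{Dyadic Grids and the Muckenhoupt--Wheeden Condition}\label{sec:grids}
Cubes have sides parallel to the axes. Let $\mathscr D^1,\dots,\mathscr D^{3^n}$ be the
usual dyadic grids shifted by thirds. Every cube lies in a cube from one of these grids
that is at most six times longer. It follows that, for $f\ge0$ and $x\ne y$,
\begin{gather}
M_\alpha f\le C\max_j\sup_{Q\in\mathscr D^j}|Q|^{\beta-1}\one_Q\int_Qf,
\label{eq:dyadicM}\\
|x-y|^{\alpha-n}\approx\sum_{j=1}^{3^n}\sum_{Q\in\mathscr D^j}
|Q|^{\beta-1}\one_Q(x)\one_Q(y).\label{eq:dyadicI}
\end{gather}
In~\eqref{eq:dyadicI}, the sum over each grid is a geometric series. We also have
$M_\alpha f\le CI_\alpha f$.

For a measurable set~$A$, put
\[
\nu(A):=\|w^{-1}\one_A\|_{\pd},\qquad\nu^*(A):=\|w\one_A\|_{\qq},
\]
so that $[w]=\sup_Q|Q|^{\beta-1}\nu(Q)\nu^*(Q)$. The \emph{dual triple} of
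$(\pp,\qq,w)$ is $(\qd,\pd,w^{-1})$. Passing to it interchanges $\nu$ and~$\nu^*$ and
preserves~\eqref{eq:sobolev} and~$[w]$. By Theorem~\ref{th:toolbox}(b), it also
preserves the boundedness of any operator with a symmetric nonnegative kernel.
Relation~\eqref{eq:sobolev} is in force until the end of Section~\ref{sec:main}.

\begin{lemma}\label{le:necessary}
If $M_\alpha$ is bounded, then $w\in A_{\pp,\qq}$.
\end{lemma}
\begin{proof}
Since $M_\alpha f\ge|Q|^{\beta-1}\int_Qf$ on~$Q$, we get
$|Q|^{\beta-1}\nu^*(Q)\int_Qf\le C\|wf\|_{\pp}$. Take the supremum over~$f$ using
Theorem~\ref{th:toolbox}(b).
\end{proof}

The next lemma is the norm analogue of the reverse doubling argument
in~\cite[Theorem~4.1]{Sh26}.

\begin{lemma}[From doubling to reverse doubling]\label{le:RD}
Let $w\in A_{\pp,\qq}$, and let~$A$ be a subset of a cube~$Q$ with $|A|>0$.
\begin{enumerate}
\item[\textnormal{(a)}] $\nu(A)\,\nu^*(A)\ge\frac12|A|^{1-\beta}$.
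\item[\textnormal{(b)}] If $|A|\ge|Q|/2$, then $\nu(A)\ge\nu(Q)/(4[w])$.
\item[\textnormal{(c)}] If $p_->1$, there is $\theta\in(0,1)$, depending only on $p_-$
and~$[w]$, such that $\nu(A)\le\theta\,\nu(Q)$ whenever $|A|\le|Q|/2$. If $q_+<\infty$,
the same holds for~$\nu^*$, with $\theta$ depending on $q_+$ and~$[w]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The exponents $(1-\beta)\qq$ and $(1-\beta)\pd$ are conjugate. So Young's inequality
gives, on~$A$,
\[
\big(\nu(A)\nu^*(A)\big)^{-\frac1{1-\beta}}
\le\Big(\frac{w}{\nu^*(A)}\Big)^{\qq}+\Big(\frac{w^{-1}}{\nu(A)}\Big)^{\pd}.
\]
The right-hand side has integral at most~$2$ over~$A$, which proves~(a). For~(b), we
use~(a) to obtain
\[
\nu(A)\ge\frac{|A|^{1-\beta}}{2\nu^*(Q)}\ge\frac{|Q|^{1-\beta}}{4\nu^*(Q)}
\ge\frac{\nu(Q)}{4[w]} .
\]
For~(c), let $r:=(p')_+<\infty$. The lower estimate and part~(b) for $Q\setminus A$
give
\[
\nu(A)^r\le\nu(Q)^r-\nu(Q\setminus A)^r\le\big(1-(4[w])^{-r}\big)\,\nu(Q)^r .
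\]
The statement about~$\nu^*$ follows from the dual triple.
\end{proof}

\section{Necessity of the Endpoint Restrictions}\label{sec:endpoints}
For $w\equiv1$, the necessity of $p_->1$ was proved in~\cite{CR24}. Dyadic annuli give
a short proof for all weights.

\begin{theorem}[Endpoints]\label{th:endpoints}
If $M_\alpha$ is bounded, then $p_->1$. If $I_\alpha$ is bounded, then $p_->1$ and
$p_+<n/\alpha$.
\end{theorem}
\begin{proof}
Suppose that $M_\alpha$ is bounded and $p_-=1$. Then $[w]<\infty$ by
Lemma~\ref{le:necessary}. Fix an integer~$N$ with $nN\ge2/(1-\beta)$. The set
$E:=\{\pd\ge nN\}$ has positive measure, and $\qq\le2/(1-\beta)$ on~$E$. By the
Lebesgue density theorem, there is a cube~$Q_0$ with
$|Q_0\setminus E|\le2^{-nN-2}|Q_0|$.

Divide $Q_0$ into $2^{nN}$ equal subcubes, and let $Q_N$ be one on which~$\nu$ is
largest. The upper estimate with $s=nN$ gives $\nu(Q_0\cap E)\le2\nu(Q_N)$. Hence, by
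Lemma~\ref{le:RD}(b),
\[
\nu(Q_N)\ge\frac{\nu(Q_0)}{8[w]} .
\]
Let $Q_0\supset Q_1\supset\dots\supset Q_N$ be the dyadic cone joining these two cubes.
The sets $A_k:=E\cap(Q_k\setminus Q_{k+1})$, $0\le k<N$, are disjoint and satisfy
$|A_k|\ge|Q_k|/4$.

Choose $f\ge0$ supported in~$Q_N$ with $\|wf\|_{\pp}\le1$ and $\int f\ge\nu(Q_N)/3$.
Lemma~\ref{le:RD}(a) yields
\[
\|\one_{A_k}wM_\alpha f\|_{\qq}
\ge|Q_k|^{\beta-1}\,\frac{\nu(Q_N)}3\,\frac{|A_k|^{1-\beta}}{2\nu(Q_0)}
\ge\frac1{192[w]} .
\]
By the lower estimate, $\|wM_\alpha f\|_{\qq}\ge N^{(1-\beta)/2}/(192[w])$. This is
impossible for large~$N$.

If $I_\alpha$ is bounded, then $M_\alpha$ is bounded for the given triple and for the
dual one. So $p_->1$ and $(q')_->1$, and the latter means $p_+<n/\alpha$.
\end{proof}

\section{Counting Cubes Along Dyadic Cones}\label{sec:count}
The following lemma replaces the boundedness of~$M$ in our argument.

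\begin{lemma}[Counting lemma]\label{le:count}
Let $w\in A_{\pp,\qq}$ and $p_->1$, and let~$\mathscr D$ be a dyadic grid. Suppose that
$f\ge0$, $\|wf\|_{\pp}\le1$, and $\pp\le s<\infty$ on $\{f\ne0\}$. Put
\[
a_Q:=\frac1{\nu(Q)}\int_Qf .
\]
Then $\sum_{Q\in\mathscr D}a_Q^{\,s_1}\le C$ for every $s_1>s$, where $C$ depends only
on $s$, $s_1$, $p_-$, and~$[w]$.
\end{lemma}
\begin{proof}
H\"older's inequality gives
\begin{equation}\label{eq:holder}
\int_Af\le2\,\|wf\one_A\|_{\pp}\,\nu(Q)\qquad\text{for }A\subseteq Q .
\end{equation}
In particular, $a_Q\le2$. Fix $\tau\in(0,2)$, and let~$\ell$ be the least integer with
$\theta^\ell\le\tau/4$, where $\theta$ comes from Lemma~\ref{le:RD}(c). Then
$1\le\ell\le C\log(4/\tau)$.

Let~$\mathcal Q\subset\mathscr D$ be a finite family of cubes with $a_Q>\tau$ whose
generations are congruent modulo~$\ell$. The \emph{successors} of $Q\in\mathcal Q$ are
the maximal members of~$\mathcal Q$ strictly inside~$Q$. Let~$A_Q$ be $Q$ with its
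successors removed. The sets~$A_Q$ are pairwise disjoint.

If $Q$ has no successor, then $\int_{A_Q}f>\tau\nu(Q)$. If $Q$ has exactly one
successor~$Q'$, then $Q'$ lies at least $\ell$ generations below~$Q$, and so
\[
\int_{Q'}f\le2\nu(Q')\le2\theta^\ell\nu(Q)\le\frac\tau2\,\nu(Q).
\]
In this case $\int_{A_Q}f>\frac\tau2\nu(Q)$. In both cases, \eqref{eq:holder} gives
$\|wf\one_{A_Q}\|_{\pp}>\tau/4$. By the lower estimate, at most $(4/\tau)^s$ cubes
of~$\mathcal Q$ have fewer than two successors.

In a finite forest, the vertices with two or more successors are no more numerous than
the vertices with none. Therefore $\#\mathcal Q\le2(4/\tau)^s$. Summing over the $\ell$
residue classes, we obtain
\[
\#\{Q\in\mathscr D:a_Q>\tau\}\le C\,\tau^{-s}\log(4/\tau).
\]
Multiply by $s_1\tau^{s_1-1}$ and integrate over $0<\tau<2$.
\end{proof}

We can now control the interaction of any two sets on which the exponents are
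separated.

\begin{proposition}[Separated exponents]\label{prop:gap}
Let $w\in A_{\pp,\qq}$ and $p_->1$. Suppose that the sets $E$ and~$F$ satisfy
\begin{equation}\label{eq:gap}
\esssup_{x\in F}\frac1{p(x)}-\essinf_{y\in E}\frac1{p(y)}<\beta .
\end{equation}
Then $f\mapsto\one_FM_\alpha(f\one_E)$ is bounded. If $q_+<\infty$, then
$f\mapsto\one_FI_\alpha(f\one_E)$ is bounded as well.
\end{proposition}
\begin{proof}
Condition~\eqref{eq:gap} says that $p_+(E)<q_-(F)$. Choose finite numbers
$p_+(E)<s_1<s_2<q_-(F)$. Let $f\ge0$ vanish outside~$E$, with $\|wf\|_{\pp}\le1$, and
fix a dyadic grid~$\mathscr D$. Since $|Q|^{\beta-1}\int_Qf\le[w]\,a_Q/\nu^*(Q)$, the
upper estimate and Lemma~\ref{le:count} give
\[
\Big\|\one_F\,w\sup_{Q\in\mathscr D}|Q|^{\beta-1}\one_Q\int_Qf\Big\|_{\qq}^{s_1}
\le[w]^{s_1}\sum_{Q\in\mathscr D}a_Q^{\,s_1}\le C .
\]
By~\eqref{eq:dyadicM}, this proves the first assertion.

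Now let $q_+<\infty$. Let $g\ge0$ vanish outside~$F$, with $\|w^{-1}g\|_{\qd}\le1$, and
put $b_Q:=\nu^*(Q)^{-1}\int_Qg$. On~$F$ we have $\qd\le s_2'<s_1'$. So
Lemma~\ref{le:count} for the dual triple gives $\sum_Qb_Q^{\,s_1'}\le C$. Consequently,
\[
\sum_{Q\in\mathscr D}|Q|^{\beta-1}\int_Qf\int_Qg
\le[w]\sum_{Q\in\mathscr D}a_Qb_Q\le C .
\]
The second assertion follows from~\eqref{eq:dyadicI} and
Theorem~\ref{th:toolbox}(b).
\end{proof}

\section{The Main Theorem for Small Oscillation}\label{sec:main}
\begin{proof}[Proof of Theorem~\ref{th:small}]
Necessity follows from Lemma~\ref{le:necessary} and Theorem~\ref{th:endpoints}. For
sufficiency, let $w\in A_{\pp,\qq}$ and $p_->1$. Let~$T$ be $M_\alpha$ or~$I_\alpha$,
and assume $q_+<\infty$ in the second case. It is enough to find a finite partition
of~$\R^n$ such that $f\mapsto\one_FT(f\one_E)$ is bounded for any two of its members
$E$ and~$F$. Null sets are discarded.

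\paragraph*{Case (i).} Here $\osc(\R^n)\le1/p_--\beta<1-\beta\le\beta$. Apply
Proposition~\ref{prop:gap} with $E=F=\R^n$.

\paragraph*{Case (ii).} Choose $R$ with $\osc(\{|x|>R\})<\beta$, and let
$B:=\{|x|\le2R\}$. By the Lebesgue number lemma, there is $0<\eta<R/2$ such that
$\osc(U)<\beta$ for every $U\subseteq B$ of diameter at most~$3\eta$. Partition $\R^n$
into $\R^n\setminus B$ and finitely many subsets of~$B$ of diameter at most~$\eta$.

If $\operatorname{dist}(E,F)\le\eta$, then $E\cup F$ either lies in $\{|x|>R\}$ or is a
subset of~$B$ of diameter at most~$3\eta$. So Proposition~\ref{prop:gap} applies.

Suppose that $\operatorname{dist}(E,F)>\eta$, and put $Q_k:=[-2^{k+1}R,2^{k+1}R]^n$ for
$k\ge0$. One of the sets $E,F$ lies in~$Q_0$. Hence
\[
|x-y|^{\alpha-n}\le C\sum_{k\ge0}|Q_k|^{\beta-1}\one_{Q_k}(x)\one_{Q_k}(y),
\qquad x\in F,\ y\in E .
\]
For $\|wf\|_{\pp}\le1$, H\"older's inequality and~\eqref{eq:MW} then give
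\[
\|\one_FwI_\alpha(f\one_E)\|_{\qq}
\le C[w]\sum_{k\ge0}\frac{\nu(Q_k\cap E)}{\nu(Q_k)}\cdot
\frac{\nu^*(Q_k\cap F)}{\nu^*(Q_k)} .
\]
By Lemma~\ref{le:RD}(c), the series converges if $E\subseteq Q_0$. It also converges if
$F\subseteq Q_0$ and $q_+<\infty$. Since $M_\alpha\le CI_\alpha$, only $T=M_\alpha$
with $F\subseteq Q_0$ remains. A cube meeting both $E$ and~$F$ lies in a cube
$Q\supseteq Q_0$ of comparable size, and
\[
|Q|^{\beta-1}\int_Qf\le\frac{2[w]}{\nu^*(Q)}\le\frac{2[w]}{\nu^*(Q_0)} .
\]
So $M_\alpha(f\one_E)\le C/\nu^*(Q_0)$ on~$F$, which gives the required bound.

\paragraph*{Case (iii).} Partition $\R^n$ into finitely many sets of oscillation at
most~$\beta/3$, each contained in~$S$ or in its complement. If~\eqref{eq:gap} holds, we
apply Proposition~\ref{prop:gap}. Otherwise, one of $E,F$ has finite measure, and
\[
\essinf_F\frac1{\pp}\ge\esssup_E\frac1{\pp}+\frac\beta3 .
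\]
In particular, $p_+(F)<p_-(E)$ and $q_+(F)<q_-(E)$. We now use
Theorem~\ref{th:toolbox}(c) and the classical bounds $T:L^s\to L^{s^*}$, where
$1/s^*=1/s-\beta$. These hold for $1<s<n/\alpha$, and for $s=n/\alpha$ when
$T=M_\alpha$.

If $|E|<\infty$, then $L^{\pp}(E)\hookrightarrow L^{p_-(F)}\cap L^{p_+(F)}$. The
operator~$T$ maps this space into $L^{q_-(F)}\cap L^{q_+(F)}$, which restricts
continuously to $L^{\qq}(F)$. If $|F|<\infty$, we use instead
$L^{\pp}(E)\hookrightarrow L^{p_-(E)}+L^{p_+(E)}$. The operator~$T$ maps this space
into $L^{q_-(E)}+L^{q_+(E)}$, and both summands restrict continuously
to~$L^{\qq}(F)$.
\end{proof}

\section{Compatible Densities and the General Criterion}\label{sec:density}
In this section, $\pp$ and~$\qq$ are \emph{any} exponents with
\[
1<p_-\le p_+<\infty,\qquad1<q_-\le q_+<\infty,
\]
and $r:=\max\{(p')_+,q_+\}$. We consider an integral operator~$T$ with kernel
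\begin{equation}\label{eq:kernel}
K(x,y)=\sum_{j}\sum_{Q\in\mathscr D^j}\lambda^j_Q\,\one_Q(x)\one_Q(y),
\qquad\lambda_Q^j\ge0,
\end{equation}
where $j$ runs over finitely many dyadic grids. For $f,g\ge0$, set
\[
\mathcal B(f,g):=\iint w(x)K(x,y)w(y)^{-1}f(y)g(x)\,dy\,dx .
\]
Then $T$ is bounded if and only if $\mathcal B(f,g)\le C\|f\|_{\pp}\|g\|_{\qd}$.

\begin{definition}
A function $h>0$ is an \emph{$L$-compatible density} if $\int h\le L$ and, almost
everywhere,
\[
w\,T\big(w^{-1}h^{1/\pp}\big)\le L\,h^{1/\qq},
\qquad
w^{-1}T\big(w\,h^{1/\qd}\big)\le L\,h^{1/\pd}.
\]
\end{definition}

This notion is unchanged when we pass to the dual triple. Such densities are produced
by the iteration from~\cite{GOR26}.

\begin{lemma}\label{le:iteration}
If $T$ is bounded, there is~$L$ such that every $h_*\ge0$ with $\int h_*\le2$ has an
$L$-compatible majorant.
\end{lemma}
\begin{proof}
Let $N\ge1$ bound the norm of~$T$ for the given triple and for the dual one. Choose
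$h_0>0$ with $h_0\ge h_*$ and $\int h_0\le3$, and define
\[
h_{k+1}:=h_0+\bigg(\frac{w\,T(w^{-1}h_k^{1/\pp})}{5N}\bigg)^{\qq}
+\bigg(\frac{w^{-1}T(w\,h_k^{1/\qd})}{5N}\bigg)^{\pd}.
\]
If $\int h_k\le5$, then $\|h_k^{1/\pp}\|_{\pp}\le5$ and $\|h_k^{1/\qd}\|_{\qd}\le5$. So
each of the last two terms has integral at most~$1$, and $\int h_{k+1}\le5$. The
sequence increases, and by monotone convergence its limit is $5N$-compatible.
\end{proof}

For the converse, we use two densities at once. One handles the pairs of points with
$q(x)\ge p(y)$, and the other handles the remaining pairs.

\begin{lemma}[Schur test with two densities]\label{le:schur}
Let $h_0$ and $h_1$ be $L$-compatible densities. If $0\le f\le h_1^{1/\pp}$ and
$g\ge0$, then
\[
\mathcal B(f,g)\le2L\big(\varrho_{\pp}(f)+\varrho_{\qd}(g)\big)
+L\int h_0^{1/\qq}g .
\]
\end{lemma}
\begin{proof}
For $i=0,1$, put $\xi_i:=f\,h_i^{-1/\pp}$, $\zeta_i:=g\,h_i^{-1/\qd}$, and
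\[
dm_i(x,y):=w(x)K(x,y)w(y)^{-1}\,h_i(y)^{1/p(y)}\,h_i(x)^{1/q'(x)}\,dx\,dy .
\]
The integrand of $\mathcal B(f,g)$ is $\xi_i(y)\zeta_i(x)\,dm_i$ for either value
of~$i$. By compatibility, both marginals of~$m_i$ have density at most~$Lh_i$. Hence
\begin{equation}\label{eq:marginals}
\iint\big(\xi_i(y)^{p(y)}+\zeta_i(x)^{q'(x)}\big)\,dm_i
\le L\big(\varrho_{\pp}(f)+\varrho_{\qd}(g)\big).
\end{equation}

Where $q(x)\ge p(y)$, we take $i=1$. Since $\xi_1\le1$, Young's inequality gives
\[
\xi_1(y)\zeta_1(x)\le\xi_1(y)^{q(x)}+\zeta_1(x)^{q'(x)}
\le\xi_1(y)^{p(y)}+\zeta_1(x)^{q'(x)} .
\]
Where $q(x)<p(y)$, we take $i=0$. If $\xi_0(y)>1$, the same two inequalities hold for
$\xi_0$ and~$\zeta_0$. If $\xi_0(y)\le1$, then $\xi_0(y)\zeta_0(x)\le\zeta_0(x)$, and
\[
\iint\zeta_0(x)\,dm_0\le L\int\zeta_0h_0=L\int h_0^{1/\qq}g .
\]
Adding these estimates and using~\eqref{eq:marginals} proves the lemma.
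\end{proof}

The next lemma replaces an arbitrary function by pieces that lie below the densities
attached to cubes. Its parameter~$t_Q$ is a weighted, discretized version of the
dynamic parameter in~\cite[Lemma~5.1]{Sh26}.

\begin{lemma}[Stopping at the dynamic parameter]\label{le:stop}
Let $\mathscr F$ be a finite subset of a dyadic grid. Let $f\ge0$ satisfy
$\|f\|_{\pp}\le2^{-r-1}$, and suppose that $\nu(Q)<\infty$ and $\int_Qf>0$ for all
$Q\in\mathscr F$. There are a subfamily $\mathscr P\subseteq\mathscr F$, containing the
maximal cubes of~$\mathscr F$, and functions
\[
\phi_P=(t_P/w)^{\pd-1}\one_P,\qquad P\in\mathscr P,
\]
with the following properties, where $\pi(Q)$ is the smallest cube of~$\mathscr P$
containing~$Q$:
\begin{enumerate}
\item[\textnormal{(a)}] $\int_Qw^{-1}f\le\int_Qw^{-1}\phi_{\pi(Q)}$ for all
$Q\in\mathscr F$;
\item[\textnormal{(b)}] $\sum_P\varrho_{\pp}(\phi_P)\le1$, and $t_P\le1/\nu(P)$ for
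each~$P$;
\item[\textnormal{(c)}] $\sum_P\phi_P\le C\max_P\phi_P$, with $C$ depending only
on~$p_+$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $t\mapsto\int_Qt^{\pd-1}w^{-\pd}$ increases continuously from $0$
to~$\infty$. Let $t_Q$ be the least $t\in\{2^k:k\in\mathbb Z\}$ at which it is at least
$\int_Qw^{-1}f$. Let $\mathscr P$ consist of those $P\in\mathscr F$ for which $t_P>t_R$
whenever $P\subsetneq R\in\mathscr F$.

Among the members of~$\mathscr F$ containing~$Q$, the largest one at which $t_R$ is
maximal is~$\pi(Q)$. Thus $t_Q\le t_{\pi(Q)}$, which gives~(a). The cubes
$P\in\mathscr P$ containing a given point have distinct parameters~$t_P$. Since these
are powers of~$2$, we get~(c), and also
\[
\sum_Pt_P\one_P\le2\tau,\qquad\tau:=\max_Pt_P\one_P .
\]

To prove~(b), let $\Sigma:=\sum_P\varrho_{\pp}(\phi_P)=\sum_P\int_P(t_P/w)^{\pd}$,
which is finite. By the minimality of~$t_P$,
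\[
\int_P(t_P/w)^{\pd}\le2^{r}\,\frac{t_P}2\int_P(t_P/2)^{\pd-1}w^{-\pd}
\le2^{r-1}t_P\int_Pw^{-1}f .
\]
Summing over~$P$ and applying Young's inequality, we find
\[
\Sigma\le2^r\int f\,\frac\tau w
\le\frac12\,\varrho_{\pp}(2^{r+1}f)+\frac12\,\varrho_{\pd}(\tau/w)
\le\frac12+\frac\Sigma2 .
\]
So $\Sigma\le1$. In particular, $\varrho_{\pd}(t_Pw^{-1}\one_P)\le1$, that is,
$t_P\le1/\nu(P)$.
\end{proof}

\begin{theorem}[Criterion for unrelated exponents]\label{th:dyadic}
Let $T$ have the kernel~\eqref{eq:kernel}, and let $\nu(Q)$ and $\nu^*(Q)$ be finite
for all cubes. Then $T$ is bounded \emph{if and only if} there is~$L$ such that every
cube~$Q$ has an $L$-compatible density~$h_Q$ with
\begin{equation}\label{eq:normalization}
h_Q^{1/\pd}\ge\frac{w^{-1}}{\nu(Q)}
\quad\text{and}\quad
h_Q^{1/\qq}\ge\frac{w}{\nu^*(Q)}
\qquad\text{on }Q .
\end{equation}
\end{theorem}
\begin{proof}
For necessity, apply Lemma~\ref{le:iteration} to
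$h_*=\big[(w^{-1}/\nu(Q))^{\pd}+(w/\nu^*(Q))^{\qq}\big]\one_Q$.

For sufficiency, let $f,g\ge0$ with $\|f\|_{\pp},\|g\|_{\qd}\le2^{-r-1}$. By monotone
convergence, it suffices to bound
\begin{equation}\label{eq:form}
\sum_{Q\in\mathscr F}\lambda_Q\int_Qw^{-1}f\int_Qwg
\end{equation}
uniformly over the finite subsets~$\mathscr F$ of one grid. We may assume that all its
terms are positive. Lemma~\ref{le:stop} for~$f$ gives $\mathscr P$, $\pi$,
and~$\phi_P$. The same lemma for~$g$ and the dual triple gives a family~$\mathscr P^*$,
a map~$\pi^*$, and functions~$\psi_G$, $G\in\mathscr P^*$. The cubes $\pi(Q)$ and
$\pi^*(Q)$ both contain~$Q$, so they are nested. The hypotheses are symmetric under
duality, and it is therefore enough to treat the terms of~\eqref{eq:form} with
$\pi^*(Q)\subseteq\pi(Q)$.

For $P\in\mathscr P$, define
\[
g_P:=\max\{\psi_G:G\in\mathscr P^*,\ \pi(G)=P\},
\]
with $g_P:=0$ if there is no such~$G$. If $G=\pi^*(Q)\subseteq\pi(Q)=P$, then
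$\pi(G)=P$. By Lemma~\ref{le:stop}(a), the corresponding term is at most
$\lambda_Q\int_Qw^{-1}\phi_P\int_Qwg_P$. The terms in question thus add up to at most
$\sum_P\mathcal B(\phi_P,g_P)$.

Lemma~\ref{le:stop}(b) and~\eqref{eq:normalization} give $\phi_P\le h_P^{1/\pp}$. Fix
one $L$-compatible density~$h_0$, and apply Lemma~\ref{le:schur} with $h_1=h_P$:
\[
\sum_P\mathcal B(\phi_P,g_P)
\le2L\sum_P\big(\varrho_{\pp}(\phi_P)+\varrho_{\qd}(g_P)\big)
+L\int h_0^{1/\qq}\sum_Pg_P .
\]
Each $G\in\mathscr P^*$ contributes to exactly one~$g_P$. Hence
$\sum_P\varrho_{\qd}(g_P)\le\sum_G\varrho_{\qd}(\psi_G)\le1$, and the first term on the
right is at most~$4L$. By Lemma~\ref{le:stop}(c),
$\sum_Pg_P\le\sum_G\psi_G\le C\max_G\psi_G$. Young's inequality now gives
\[
\int h_0^{1/\qq}\sum_Pg_P\le C\Big(\int h_0+\sum_G\varrho_{\qd}(\psi_G)\Big)
\le C(L+1),
\]
and~\eqref{eq:form} is uniformly bounded.
\end{proof}

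Under the Sobolev relation, the normalization~\eqref{eq:normalization} simplifies.

\begin{proof}[Proof of Theorem~\ref{th:general}]
By~\eqref{eq:dyadicI}, the results of this section apply to~$I_\alpha$, up to a change
of~$L$ by a constant factor. Necessity is Lemma~\ref{le:iteration} with
$h_*=|Q|^{-1}\one_Q$.

Conversely, let $h$ be as in the theorem. It is positive almost everywhere because the
kernel of~$I_\alpha$ is positive. On~$Q$ we have
\[
L\,w\,h^{1/\pd}\ge I_\alpha\big(w\,h^{1/\qd}\big)\ge c\,\mu_Q,
\qquad
\mu_Q:=|Q|^{\beta-1}\int_Qw\,|Q|^{-1/\qd}>0,
\]
where $c$ depends only on $n$ and~$\alpha$. Since $h$ is integrable, this shows that
$\nu(Q)<\infty$. The function $|Q|^{-1/\pp}\one_Q$ has norm~$1$ in~$L^{\pp}$, and
$1/\pp+1/\qd=1+\beta$. So the inequalities of H\"older and Cauchy--Schwarz yield
\[
2\nu(Q)\,\mu_Q\ge|Q|^{\beta-1}\int_Qw^{-1}|Q|^{-1/\pp}\int_Qw\,|Q|^{-1/\qd}
\ge|Q|^{\beta-1}\,|Q|^{1-\beta}=1 .
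\]
Thus $h^{1/\pd}\ge\frac{c}{2L}\,w^{-1}/\nu(Q)$ on~$Q$. For the dual triple, the same
argument gives $\nu^*(Q)<\infty$ and $h^{1/\qq}\ge\frac{c}{2L}\,w/\nu^*(Q)$ on~$Q$. Put
$A:=\max\{1,2L/c\}^r$. Then $Ah$ is $AL$-compatible and
satisfies~\eqref{eq:normalization}, so Theorem~\ref{th:dyadic} applies.
\end{proof}

\begin{remark}
For constant exponents and $w\equiv1$, one can take $h$ to be a constant multiple of
$|Q|^{-1}(1+|x-x_Q|/|Q|^{1/n})^{-m}$, where $x_Q$ is the center of~$Q$ and
$n<m<n\min\{p,q'\}$. This recovers the classical inequality. Note also that the
coefficients in~\eqref{eq:kernel} are arbitrary. Theorem~\ref{th:dyadic} therefore
covers the \emph{dyadic} potentials of variable order studied in~\cite{GO26}, with no
regularity assumption on any of the three exponents.
\end{remark}

\section{Exponents Built on a Cantor Set}\label{sec:examples}
We return to~\eqref{eq:sobolev} and take $w\equiv1$. As in the known counterexamples
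for~$M$ (see~\cite{Ko08} and \cite[Theorem~5.3.4]{DHHR11}), we add identical bumps to a
constant. We place them on a discrete Cantor set of critical dimension, in the spirit
of the classical examples for trace inequalities with $p=q$. Distances in this section
are taken in the maximum norm.

\begin{example}\label{ex:cantor}
Fix $0<a<1$, and put $\kappa:=2^{1/a}>2$ and $\Lambda:=10(\kappa-1)/(\kappa-2)$. Define
\[
Z_N:=\Big\{\Lambda\sum_{j=0}^{N-1}\kappa^j\mathbf e_j:\mathbf e_j\in\{0,1\}^n\Big\},
\qquad Z:=\bigcup_{N\ge1}Z_N .
\]
A \emph{$k$-cluster} is the set of points of~$Z$ with prescribed digits~$\mathbf e_j$
for $j\ge k$. Let $S_z:=z+[-4,4]^n$ and $S:=\bigcup_{z\in Z}S_z$.

Fix numbers $\beta<v<v+\gamma<1$ and $u_0\in[v,v+\gamma]$. Choose a Lipschitz function
$\chi:\R^n\to[v,v+\gamma]$ that equals $v$ on $[-2,-1]^n$, equals $v+\gamma$ on
$[1,2]^n$, and equals $u_0$ outside $[-3,3]^n$. Set
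\[
\frac1{p(x)}:=
\begin{cases}
\chi(x-z)&\text{if }x\in S_z,\ z\in Z,\\
u_0&\text{if }x\notin S .
\end{cases}
\]
This construction has the following properties:
\begin{enumerate}
\item[\textnormal{(i)}] A $k$-cluster has $2^{nk}$ points and diameter at most
$\Lambda\kappa^k$. Distinct $k$-clusters are at least $10\kappa^k$ apart.
\item[\textnormal{(ii)}] If a cube~$Q$ has side in $[\kappa^{k-1},\kappa^k)$, $k\ge1$,
then all $z$ with $S_z\cap Q\ne\emptyset$ lie in one $k$-cluster. Consequently,
$|S\cap Q|\le C|Q|^a$ whenever $|Q|\ge1$.
\item[\textnormal{(iii)}] The exponent $\pp$ is Lipschitz, and it
satisfies~\eqref{eq:MW} provided that
\begin{equation}\label{eq:dimension}
a\le\min\Big\{\frac{1-u_0}{1-v},\ \frac{u_0-\beta}{v+\gamma-\beta}\Big\}.
\end{equation}
\end{enumerate}
\end{example}
\begin{proof}
Let $j$ be the largest index at which the digits of two points of~$Z$ differ. Their
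distance is at least $\Lambda(\kappa^j-\sum_{i<j}\kappa^i)\ge10\kappa^j$ and at most
$\Lambda\kappa^{j+1}$. This gives~(i). In particular, the cubes~$S_z$ are at least~$2$
apart, so $\pp$ is well defined and Lipschitz. In~(ii), any two of the points~$z$ are
within $\kappa^k+8<10\kappa^k$ of each other, and
$2^{nk}=\kappa^{ank}\le2^n|Q|^a$.

For~(iii), let $V:=|Q|$. If $V\le1$, then $\osc(Q)\le CV^{1/n}$, and therefore
\[
\|\one_Q\|_{\qq}\|\one_Q\|_{\pd}\le V^{1/q_+(Q)}\,V^{1/(p')_+(Q)}
=V^{1-\beta-\osc(Q)}\le CV^{1-\beta}.
\]
If $V>1$, we integrate separately over $Q\setminus S$ and $Q\cap S$. By~(ii)
and~\eqref{eq:dimension},
\[
\int_QV^{-(1-u_0)\pd}\le1+CV^{a-\frac{1-u_0}{1-v}}\le C,
\qquad
\int_QV^{-(u_0-\beta)\qq}\le1+CV^{a-\frac{u_0-\beta}{v+\gamma-\beta}}\le C .
\]
Hence $\|\one_Q\|_{\pd}\le CV^{1-u_0}$ and $\|\one_Q\|_{\qq}\le CV^{u_0-\beta}$.
\end{proof}

The test functions below are the indicators of
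\[
E_N:=Z_N+[-2,-1]^n,\qquad E_N':=Z_N+[1,2]^n .
\]
Both sets have measure~$2^{nN}$. We have $1/\pp=v$ on~$E_N$ and $1/\pp=v+\gamma$
on~$E_N'$.

\begin{proposition}\label{prop:M}
Let $0<\alpha<n$. In Example~\ref{ex:cantor}, take $\gamma<\beta$, $u_0=v+\gamma$, and
$a=(1-u_0)/(1-v)$. Then $I_\alpha$ is bounded, although $M$ is unbounded on $L^{\pp}$
and on~$L^{\qd}$.
\end{proposition}
\begin{proof}
Condition~\eqref{eq:dimension} holds and $\osc(\R^n)=\gamma<\beta$, so
Theorem~\ref{th:small} applies. On the other hand, $M\one_{E_N}\ge c\one_{E_N'}$ and
$M\one_{E_N'}\ge c\one_{E_N}$, while
\[
\frac{\|\one_{E_N'}\|_{\pp}}{\|\one_{E_N}\|_{\pp}}
=\frac{\|\one_{E_N}\|_{\qd}}{\|\one_{E_N'}\|_{\qd}}=2^{nN\gamma}\to\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Take $\gamma=\beta$ in Example~\ref{ex:cantor}, and put $s:=1/v$. Then $p_+=s=q_-$. If
\eqref{eq:MW} holds and $\mathcal Q$ is a family of disjoint cubes, the upper and lower
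estimates give
\[
\Big\|\sum_{Q\in\mathcal Q}|Q|^{\beta-1}\one_Q\int_Qf\Big\|_{\qq}^s
\le C\sum_{Q\in\mathcal Q}\|f\one_Q\|_{\pp}^s\le C\|f\|_{\pp}^s .
\]
This proves the last assertion of the theorem. It remains to choose $u_0$ and~$a$.

\paragraph*{Part (a).} Let $u_0:=v+\beta$ and $a:=1-\beta/(1-v)$. Then
\eqref{eq:dimension} holds, $\qq=s$ outside~$S$, and $\beta-1+a=-v(1-a)$.

For $0\le k\le N$, the set~$Z_N$ consists of $2^{n(N-k)}$ $k$-clusters. Choose a point
in each, and take the cube of side~$\kappa^k$ centered there. These cubes are disjoint.
Let $D_k$ be their union with $S$ removed. By Example~\ref{ex:cantor}(ii), there is
$k_0$, independent of~$N$, such that
\[
|D_k|\ge\tfrac12\,2^{n(N-k)}\kappa^{nk}=\tfrac12\,2^{nN}\kappa^{nk(1-a)},
\qquad k_0\le k\le N .
\]
Each point of~$D_k$ lies in a cube of side~$C\kappa^k$ containing $2^{nk}$ of the unit
cubes that form~$E_N$. Therefore
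\[
(M_\alpha\one_{E_N})^s\ge c\,\kappa^{nk(\beta-1+a)s}=c\,\kappa^{-nk(1-a)}
\quad\text{on }D_k .
\]
The numbers $\kappa^{-nk(1-a)}$ decrease geometrically, so the sum of any of them is
comparable to the largest one. It follows that
\[
\int_{\R^n\setminus S}(M_\alpha\one_{E_N})^s
\ge c\sum_{k=k_0}^N\kappa^{-nk(1-a)}|D_k|\ge c\,(N-k_0)\,2^{nN}.
\]
Since $\|\one_{E_N}\|_{\pp}^s=2^{nN}$, the operator~$M_\alpha$ is unbounded, and so
is~$I_\alpha$.

\paragraph*{Part (b).} Let $u_0:=\beta+(1-\beta)v$ and $a:=1-\beta$. Both fractions
in~\eqref{eq:dimension} equal~$a$, and $2^n\kappa^{\alpha-n}=1$.

Let $z\in Z_N$ and $0\le k<N$. At least $2^{nk}$ points lie in the $(k+1)$-cluster
of~$z$ and outside its $k$-cluster. They belong to~$Z_N$ and are within
$\Lambda\kappa^{k+1}$ of~$z$. Hence
\[
I_\alpha\one_{E_N}\ge c\sum_{k=0}^{N-1}2^{nk}\kappa^{k(\alpha-n)}=cN
\quad\text{on }E_N' .
\]
Since $\|\one_{E_N'}\|_{\qq}=2^{nNv}=\|\one_{E_N}\|_{\pp}$, the operator~$I_\alpha$ is
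unbounded.

We now show that $M_\alpha$ is bounded. We have $u_0-v=\beta(1-v)<\beta$ and
$v+\beta-u_0=\beta v<\beta$. So~\eqref{eq:gap} holds whenever $E$ or~$F$ is
$\R^n\setminus S$. By Proposition~\ref{prop:gap}, it remains to estimate
$\one_SM_\alpha f$ for $f\ge0$ supported in~$S$.

Put $c_z:=\int_{S_z}f$, so that $c_z\le C\|f\one_{S_z}\|_{\pp}$. Let $c^*_z$ be the
supremum of the averages of this sequence over the clusters containing~$z$. The
clusters form nested partitions of~$Z$, and Doob's inequality gives
$\sum_z(c_z^*)^s\le C\sum_zc_z^s$.

A cube~$Q$ that meets $S_z$ and another~$S_{z'}$ has side at least~$2$, hence in
$[\kappa^{k-1},\kappa^k)$ for some $k\ge1$. Then
$|Q|^{\beta-1}=|Q|^{-a}\le2^n2^{-nk}$. By Example~\ref{ex:cantor}(ii), we conclude that
\[
M_\alpha f\le M_\alpha(f\one_{S_z})+2^nc_z^*\quad\text{on }S_z .
\]
The exponent~$1/\chi$ is continuous and constant near infinity. It
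satisfies~\eqref{eq:MW} by the proof of Example~\ref{ex:cantor}(iii), with $Z$ replaced
by~$\{0\}$. Theorem~\ref{th:small}(ii) and translation invariance thus give
\[
\|\one_{S_z}M_\alpha(f\one_{S_z})\|_{\qq}\le C\|f\one_{S_z}\|_{\pp}
\]
uniformly in~$z$. Using the upper and lower estimates once more, we obtain
\[
\|\one_SM_\alpha f\|_{\qq}^s
\le C\sum_{z\in Z}\big(\|f\one_{S_z}\|_{\pp}^s+(c_z^*)^s\big)
\le C\sum_{z\in Z}\|f\one_{S_z}\|_{\pp}^s\le C\|f\|_{\pp}^s .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ADK26} D.~Adamadze, L.~Diening, and T.~Kopaliani.
Maximal operator on variable exponent spaces. 2026.

\bibitem{Be99} E.~I. Berezhnoi.
Two-weighted estimations for the Hardy--Littlewood maximal function in ideal Banach
spaces. \emph{Proc. Amer. Math. Soc.}, 127:79--87, 1999.

\bibitem{BDP14} A.~Bernardis, E.~Dalmasso, and G.~Pradolini.
Generalized maximal functions and related operators on weighted Musielak--Orlicz spaces.
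\emph{Ann. Acad. Sci. Fenn. Math.}, 39:23--50, 2014.

\bibitem{CCF07} C.~Capone, D.~Cruz-Uribe, and A.~Fiorenza.
The fractional maximal operator and fractional integrals on variable $L^p$ spaces.
\emph{Rev. Mat. Iberoam.}, 23:743--770, 2007.

\bibitem{CFMP06} D.~Cruz-Uribe, A.~Fiorenza, J.~M. Martell, and C.~P\'erez.
The boundedness of classical operators on variable $L^p$ spaces.
\emph{Ann. Acad. Sci. Fenn. Math.}, 31:239--264, 2006.

\bibitem{CR24} D.~Cruz-Uribe and T.~Roberts.
Necessary conditions for the boundedness of fractional operators on variable Lebesgue
spaces. Preprint, 2024.

\bibitem{CW17} D.~Cruz-Uribe and L.-A.~D. Wang.
Extrapolation and weighted norm inequalities in the variable Lebesgue spaces.
\emph{Trans. Amer. Math. Soc.}, 369:1205--1235, 2017.

\bibitem{Di04} L.~Diening.
Riesz potential and Sobolev embeddings on generalized Lebesgue and Sobolev spaces
$L^{p(\cdot)}$ and $W^{k,p(\cdot)}$. \emph{Math. Nachr.}, 268:31--43, 2004.

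\bibitem{Di05} L.~Diening.
Maximal function on Musielak--Orlicz spaces and generalized Lebesgue spaces.
\emph{Bull. Sci. Math.}, 129:657--700, 2005.

\bibitem{DHHR11} L.~Diening, P.~Harjulehto, P.~H\"ast\"o, and M.~R\r{u}\v{z}i\v{c}ka.
\emph{Lebesgue and Sobolev Spaces with Variable Exponents}.
Lecture Notes in Math. 2017. Springer, 2011.

\bibitem{Ga65} E.~Gagliardo.
On integral transformations with positive kernel.
\emph{Proc. Amer. Math. Soc.}, 16:429--434, 1965.

\bibitem{GO26} F.~Gon\c{c}alves and T.~Oikari.
Bounds for the maximal and Riesz potential operators with variable fractionality.
arXiv:2607.01069, 2026.

\bibitem{GOR26} F.~Gon\c{c}alves, T.~Oikari, and T.~Roberts.
An $A_1$ characterization of the boundedness of the maximal function on weighted
variable Lebesgue spaces. arXiv:2611.33058, 2026.

\bibitem{Hy14} T.~Hyt\"onen.
The $A_2$ theorem: remarks and complements.
\emph{Contemp. Math.}, 612:91--106, 2014.

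\bibitem{KM07} V.~Kokilashvili and A.~Meskhi.
Weighted criteria for generalized fractional maximal functions and potentials in
Lebesgue spaces with variable exponent.
\emph{Integral Transforms Spec. Funct.}, 18:609--628, 2007.

\bibitem{Ko07} T.~Kopaliani.
Infimal convolution and Muckenhoupt $A_{p(\cdot)}$ condition in variable $L^p$ spaces.
\emph{Arch. Math.}, 89:185--192, 2007.

\bibitem{Ko08} T.~Kopaliani.
On the Muckenhoupt condition in variable Lebesgue spaces.
\emph{Proc. A. Razmadze Math. Inst.}, 148:29--33, 2008.

\bibitem{Le10} A.~K. Lerner.
On some questions related to the maximal operator on variable $L^p$ spaces.
\emph{Trans. Amer. Math. Soc.}, 362:4229--4242, 2010.

\bibitem{Le26} A.~K. Lerner.
An integral test for the maximal operator on variable Lebesgue spaces.
arXiv:2611.39868, 2026.

\bibitem{MW74} B.~Muckenhoupt and R.~L. Wheeden.
Weighted norm inequalities for fractional integrals.
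\emph{Trans. Amer. Math. Soc.}, 192:261--274, 1974.

\bibitem{Sa88} E.~Sawyer.
A characterization of two weight norm inequalities for fractional and Poisson integrals.
\emph{Trans. Amer. Math. Soc.}, 308:533--545, 1988.

\bibitem{SW92} E.~Sawyer and R.~L. Wheeden.
Weighted inequalities for fractional integrals on Euclidean and homogeneous spaces.
\emph{Amer. J. Math.}, 114:813--874, 1992.

\bibitem{Sh26} A.~Shalukhina.
The endpoints $p_-=1$ and $p_+=\infty$ for the maximal operator on $L^{p(\cdot)}$ over
spaces of homogeneous type. arXiv:2610.33792, 2026.

\end{thebibliography}

\end{document}
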